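\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\vinit}{v_{\mathsf{init}}}
\newcommand{\modelsAS}{\models_{\mathsf{a.s.}}}
\newenvironment{claimproof}{\par\noindent\textit{Proof of claim:} }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Decoupling Multiple Parity Objectives:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Decoupling Multiple Parity Objectives}
\institute{}
\maketitle

\begin{abstract}
We revisit the problem of satisfying several parity objectives on a graph when each objective is known to one agent only and a random scheduler decides who moves.
The main theorem of Avni, Henzinger, Mallik, Sadhukhan, and Thejaswini (CAV 2026) states that, on strongly connected graphs, a convention of guessing and revising tuples of memoryless policies satisfies all objectives almost surely, provided that some path satisfies them all.
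The convention needs a correction: as printed, it fails on a graph with two vertices.
We let an agent \emph{draw} any tuple but \emph{keep} only tuples that are good for its own objective.
The theorem then has a short proof, valid for every fair scheduler, by an extremal argument involving just two tuples.
We also prove, in one paragraph, that a different convention reaches the same conclusion with deterministic finite-memory policies that receive no scheduling information.
\end{abstract}

\section{Introduction}\label{sec:intro}

In decoupled planning~\cite{AHMST26}, $N$ agents jointly produce an infinite path in a finite directed graph.
Each agent has a private objective, and in each step a random scheduler names the agent that picks the next vertex.
One may think of a robot whose tasks are handled by separately written controllers.
The agents exchange no messages. Their only means of coordination is a \emph{convention}, a rule for choosing policies that is fixed before the graph and the objectives are known.

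The main theorem of Avni et al.~\cite[Thm.~7]{AHMST26} concerns parity objectives on strongly connected graphs.\footnote{Numbering and comments on wording refer to the arXiv version of~\cite{AHMST26}.}
In their convention, each agent guesses a tuple $\theta=(\theta_1,\ldots,\theta_N)$ of memoryless policies, where $\theta_j$ predicts the moves of Agent~$j$.
The tuple has to be \emph{good} for the agent: if everyone followed it, the agent's objective would hold almost surely.
An agent plays its own component, and guesses again when a prediction fails.
The theorem asserts that all objectives then hold almost surely, provided that they can hold together.
Before it can be proved, the convention has to be corrected.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick]
\node[circle,draw,minimum size=8mm] (a) at (0,0) {$a$};
\node[circle,draw,minimum size=8mm] (b) at (2.2,0) {$b$};
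\draw[->] (0,0.9) -- (a);
\draw[->] (a) to[out=150,in=210,looseness=6] (a);
\draw[->] (a) to[bend left=20] (b);
\draw[->] (b) to[bend left=20] (a);
\end{tikzpicture}
\caption{For two agents on this graph, we write a tuple $\theta$ as $(\theta_1(a),\theta_2(a))$.}
\label{fig:two}
\end{figure}

\begin{example}\label{ex:stuck}
In Fig.~\ref{fig:two}, let Agent~1 require ``visit $b$ finitely often'' and Agent~2 require ``visit $a$ infinitely often.'' The path $a^\omega$ satisfies both.
The only good tuple for Agent~1 is $(a,a)$, whereas all tuples are good for Agent~2.
With positive probability, Agent~2 starts with $(a,b)$.
It then predicts Agent~1 correctly forever, so it never guesses again, and it moves to $b$ whenever it is scheduled at $a$.
Almost surely this happens infinitely often, and the first objective fails. \qed
\end{example}

Agent~1 can dislodge the other agent's guess only by making a move that is bad for itself.
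We therefore allow an agent to draw \emph{any} tuple, and require it to discard a tuple that is not good after one step.
In other words, the agent looks for a good tuple by rejection sampling, with one trial per step.
In Example~\ref{ex:stuck}, Agent~1 can now draw $(b,b)$ at $a$ and move to $b$. Both agents then discard their tuples, and both may draw $(a,a)$.

\begin{center}
{\em Our aim is a short proof that this convention works\\ for every number of agents and every fair scheduler.}
\end{center}

The proof (Thm.~\ref{thm:main}) uses a tuple $\theta^+$ that is good for everyone and a tuple $\theta^-$ that disagrees with $\theta^+$ wherever it can.
Consider an agent that is about to draw.
If its $\theta^+$-move would surprise someone, then playing $\theta^+$ increases the number of agents that hold $\theta^+$ and makes another agent draw.
If not, its $\theta^-$-move surprises everyone else, and they can all switch to $\theta^+$ together.
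This dichotomy replaces the used edges, conflicting vertices, consensus states, and two alternating merging procedures of~\cite[App.~E.2]{AHMST26}.
We also compute no transition probabilities. As a result, the proof covers history-dependent schedulers, whereas the Markov chain in~\cite{AHMST26} presumes fixed scheduling probabilities.

\paragraph{Design choices.}
{\em (i)~Staying close to the original.}
Thm.~\ref{thm:main} retains the hypotheses and the conclusion of~\cite[Thm.~7]{AHMST26}, as well as the tuples that agents guess and the information that they observe.
{\em (ii)~Choosing the convention freely.}
If one asks only whether parity objectives admit \emph{some} sound convention, the proof can be shorter still.
In Thm.~\ref{thm:veto}, the agents try plans in a common order, and an agent vetoes a plan by leaving it.
The two theorems are proved independently of each other.

\subsection*{Related Work}
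The framework, the idea of guessing tuples, the existence of a tuple that is good for everyone, and the use of bottom components of a global state space are all due to Avni et al.~\cite{AHMST26}. We are not aware of another proof of their theorem.
Other modular approaches to multiple objectives use strategy templates~\cite{ANS23} or auctions~\cite{AMS24,AM26}.

Both conventions below have counterparts in the theory of learning in games.
Keeping a hypothesis until it is rejected and then choosing a new one at random appears in Foster and Young~\cite{FY03}.
Uncoupled random search for equilibria is studied by Hart and Mas-Colell~\cite{HM06}, and proving convergence by exhibiting one favourable sequence of revisions is a standard method there; see also~\cite{YAY21}.
The veto convention adapts the deterministic search of Jaggard et al.~\cite{JLSW14}, in which players go through action profiles in a common cyclic order and reject a profile by deviating from it.
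We use no result from these works.

\section{Preliminaries}\label{sec:prelim}

We write $[N]=\{1,\ldots,N\}$.

\medskip
\noindent\textit{Graphs and paths.}
Graphs are finite and directed, and every vertex has a successor.
Throughout, $\G=(V,E,\vinit)$ is a strongly connected graph with initial vertex $\vinit$.
For an infinite path $\rho$, let $\Inf(\rho)$ be the set of vertices that it visits infinitely often. This set is nonempty and induces a strongly connected subgraph in which every vertex has a successor.
A \emph{bottom strongly connected component} (BSCC) of a graph is a nonempty strongly connected set of vertices that no edge leaves.

A vertex is \emph{branching} if it has at least two successors.
If $\G$ has no branching vertex, there is only one infinite path from $\vinit$, and both of our theorems are trivial.
We therefore assume that it has one.
By strong connectivity, the forced moves from any non-branching vertex then lead to a branching vertex.

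\medskip
\noindent\textit{Objectives.}
A \emph{parity objective} is given by a colouring $\kappa\colon V\to\mathbb{N}$.
A nonempty set $S\subseteq V$ is \emph{accepting} for $\kappa$ if $\max_{v\in S}\kappa(v)$ is even, and $\rho$ \emph{satisfies} $\kappa$ if $\Inf(\rho)$ is accepting.
Objectives are \emph{jointly satisfiable} if some infinite path from $\vinit$ satisfies all of them.

\medskip
\noindent\textit{Random paths.}
We need one fact from probability. It is standard for Markov chains~\cite[Ch.~10]{BK08}, and App.~\ref{app:bscc} gives the proof in the form that we use.

\begin{lemma}\label{lem:bscc}
Let $\rho$ be a random infinite path in a finite graph, and let $\eta>0$.
Suppose that, conditioned on any history, each successor of the current vertex is visited next with probability at least $\eta$.
Then $\Inf(\rho)$ is almost surely a BSCC.
\end{lemma}

\section{The Decoupled Planning Framework}\label{sec:framework}

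We recall the notions of~\cite{AHMST26} that we need.

\begin{definition}[Fair schedulers]
A \emph{scheduler} $\sigma$ maps each sequence in $[N]^*$ to a probability distribution on $[N]$.
It is \emph{fair} if, for some $\epsilon>0$, all these distributions give every agent probability at least $\epsilon$.
\end{definition}

A \emph{policy} chooses a successor of the current vertex from its observations and a private memory, which it may update at random.
A \emph{path-aware} policy observes only the path.
A \emph{full history-aware} policy also knows $N$, its own index, and who was scheduled in each step.

The \emph{composition} $(\G,\pi_1,\ldots,\pi_N,\sigma)$ generates a random path from $\vinit$.
In each step, $\sigma$ samples an agent $j$ given the agents sampled so far, and $\pi_j$ picks the next vertex.
The scheduler and the policies use independent sources of randomness.
The symbol $\modelsAS$ means that the generated path satisfies an objective with probability~$1$.

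\begin{definition}[Sound conventions]
A \emph{convention} gives each agent a nonempty set of policies that may depend on $\G$, $\sigma$, and its own objective, but not on the other objectives.
It is \emph{sound} if, for every strongly connected $\G$, fair $\sigma$, and jointly satisfiable parity objectives $\kappa_1,\ldots,\kappa_N$, all choices of policies from these sets give $(\G,\pi_1,\ldots,\pi_N,\sigma)\modelsAS\bigwedge_{i\in[N]}\kappa_i$.
\end{definition}

Strong connectivity and fairness are the standing assumptions of the problem posed in~\cite[Sec.~5]{AHMST26}.

\section{Convention for Decoupling Parity Objectives}\label{sec:parity}

A \emph{tuple} is a sequence $\theta=(\theta_1,\ldots,\theta_N)$ of maps $\theta_j\colon V\to V$ with $(v,\theta_j(v))\in E$ for all $v$ and $j$.
Let $M$ be the finite set of tuples, and let $\G_\theta$ be the graph on $V$ whose edges are the pairs $(v,\theta_j(v))$.
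We call $\theta$ \emph{good} for $\kappa$ if every BSCC of $\G_\theta$ is accepting for $\kappa$.
By Lem.~\ref{lem:bscc}, for fair $\sigma$ this says exactly that $(\G,\theta_1,\ldots,\theta_N,\sigma)\modelsAS\kappa$ from every starting vertex.
We consider all starting vertices because a tuple may be drawn anywhere in the graph.

\subsection{Why a correction is needed}

In~\cite[Sec.~8]{AHMST26}, Agent~$i$ starts with a random good tuple $\theta$, plays $\theta_i$, and replaces $\theta$ only when the move of another Agent~$j$ from $v$ to $u$ causes a \emph{conflict}.
Two points can be read in two ways.
The conflict test is printed as $u\neq\theta_i(v)$, while the surrounding explanation indicates $u\neq\theta_j(v)$.
The replacement may be drawn among the good tuples or among all tuples.

\begin{proposition}\label{prop:unsound}
Under each of these four readings, the convention is unsound, already for two vertices, two agents, uniform draws, and the uniform scheduler.
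\end{proposition}

Example~\ref{ex:stuck} is one of the cases, and App.~\ref{app:unsound} treats the others.
The argument in~\cite[App.~E.2]{AHMST26} uses both that an agent in conflict can draw another agent's tuple, and that an agent only settles on a tuple that is good for it.
None of the readings has both properties. The following convention does.

\subsection{The corrected convention}

\noindent\textbf{Parity convention.}
Agent~$i$ either \emph{holds} a tuple or is \emph{blank}, and its initial state is arbitrary.
A step from vertex $v$ has three parts.
\begin{enumerate}
\item \emph{Draw.} If the agent is blank, it draws a tuple from $M$. Let $\theta$ be the tuple that it now holds.
\item \emph{Move.} If the agent is scheduled, it moves to $\theta_i(v)$.
\item \emph{Test.} Let $j$ be the scheduled agent and $u$ the new vertex. If $u=\theta_j(v)$ and $\theta$ is good for $\kappa_i$, the agent keeps $\theta$. Otherwise it becomes blank.
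\end{enumerate}
The set $\Conv_{\mathrm{parity}}(\G,\sigma,\kappa_i)$ consists of all policies of this form for which there is a $\delta>0$ such that every draw gives every tuple probability at least $\delta$.
This includes every fixed distribution with full support, and also allows the distribution to depend on the history.

The next lemma is~\cite[Lem.~1]{AHMST26}, stated for all starting vertices.
We prove it in App.~\ref{app:common} by letting each agent head for its own largest colour within the set of vertices that a common solution visits infinitely often.

\begin{lemma}\label{lem:common}
If $\kappa_1,\ldots,\kappa_N$ are jointly satisfiable, some tuple $\theta^+$ is good for all of them.
\end{lemma}

As long as some agent is blank, it is possible for all agents to arrive at $\theta^+$, after which nobody draws again.
Hence the drawing stops almost surely, and from then on each agent holds a good tuple that describes the actual play.
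This gives the main theorem, whose full proof is in App.~\ref{app:main}.

\begin{theorem}[The parity convention is sound]\label{thm:main}
Let $\G$ be strongly connected, $\sigma$ fair, and $\kappa_1,\ldots,\kappa_N$ jointly satisfiable parity objectives.
If $\pi_i\in\Conv_{\mathrm{parity}}(\G,\sigma,\kappa_i)$ for every $i\in[N]$, then
$(\G,\pi_1,\ldots,\pi_N,\sigma)\modelsAS\bigwedge_{i\in[N]}\kappa_i$.
\end{theorem}

\section{Convention for Decoupling with Path-Aware Policies}\label{sec:veto}

We now dispense with tuples, and with them the need to know who was scheduled.
Fix the following data as a function of $\G$ alone.
Let $S_0,\ldots,S_{K-1}$ list the sets of the form $\Inf(\rho)$.
For each $k$ and each vertex $v$, let $\gamma_{k,v}$ be an infinite path that goes from $v$ to $S_k$ and then repeats a closed walk with vertex set $S_k$.

\smallskip
\noindent\textbf{Veto convention.}
Each agent stores an index $k$ and a \emph{plan}, initially $0$ and $\gamma_{0,\vinit}$, together with its position in the plan.
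Whenever the path moves to a vertex $u$ other than the planned one, the agent sets $k:=(k+1)\bmod K$ and adopts the plan $\gamma_{k,u}$.
When scheduled, Agent~$i$ follows the plan, with one exception: if $S_k$ is not accepting for $\kappa_i$ and the current vertex is branching, it moves to the first unplanned successor in some fixed order.

\smallskip
The index stops at or before the first set that everyone accepts, and almost surely it does not stop at a set that someone rejects. The proof is in App.~\ref{app:veto}.

\begin{theorem}[Scheduling information is not needed]\label{thm:veto}
The veto convention is sound.
Its policies are deterministic, finite-memory, and path-aware, and they depend on neither $N$ nor $\sigma$.
\end{theorem}

\section{Discussion}

We proved the parity theorem of~\cite{AHMST26} after a correction to its convention, without which the statement is false.
The two conventions considered here have different merits.
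The corrected one works from arbitrary initial memories, so the agents need no common start and no common ordering of the vertices.
The veto convention uses both, as the definition of a convention permits.
In return, it shows that full history awareness is not necessary for parity objectives, contrary to a remark in~\cite[Sec.~9]{AHMST26}.
Neither argument gives a polynomial bound on the time to convergence.

\appendix

\section{Appendix for Section~\ref{sec:prelim}}

\subsection{Proof of Lem.~\ref{lem:bscc}}\label{app:bscc}

\begin{proof}
Fix an edge $(x,y)$ and a time $t$.
The probability that $x$ is visited at least $n$ times after $t$, and that none of the first $n$ such visits is immediately followed by $y$, is at most $(1-\eta)^n$.
Let $n\to\infty$ and take the union over all edges and times.
It follows that almost surely no edge leaves $\Inf(\rho)$.
Since this set is strongly connected, it is a BSCC. \qed
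\end{proof}

\section{Appendix for Section~\ref{sec:parity}}

\subsection{Proof of Prop.~\ref{prop:unsound}}\label{app:unsound}

\begin{proof}
We use the graph in Fig.~\ref{fig:two}. Every $\G_\theta$ has a single BSCC there, so it does not matter from which vertex goodness is evaluated.

\emph{Good replacements, test $u\neq\theta_j(v)$.} This is Example~\ref{ex:stuck}.

\emph{Good replacements, test $u\neq\theta_i(v)$.}
Let both agents require ``visit $b$ infinitely often,'' which $(ab)^\omega$ satisfies.
With positive probability, Agents~1 and~2 start with the good tuples $(a,b)$ and $(b,a)$, respectively.
Both then stay at $a$, no conflict occurs, and the path is $a^\omega$.

\emph{Arbitrary replacements, either test.}
Take the objectives of Example~\ref{ex:stuck}.
With positive probability, Agent~2 starts with $(b,b)$ and is scheduled first, and Agent~1, now in conflict, draws $(b,b)$.
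No further conflict occurs, and the path $(ab)^\omega$ violates the first objective. \qed
\end{proof}

\subsection{Proof of Lem.~\ref{lem:common}}\label{app:common}

\begin{proof}
Let $S=\Inf(\gamma)$ for a path $\gamma$ that satisfies all objectives, and let $a_i$ maximise $\kappa_i$ on $S$, so that $\kappa_i(a_i)$ is even.
Outside $S$, let $\theta^+_i$ follow a shortest path to $S$.
On $S\setminus\{a_i\}$, let it follow a shortest path within $S$ to $a_i$, and at $a_i$ let it pick any successor in $S$.
In $\G_{\theta^+}$, every $a_i$ is reachable from every vertex, and no edge leaves $S$.
Hence every BSCC $B$ satisfies $\{a_1,\ldots,a_N\}\subseteq B\subseteq S$, and its largest $\kappa_i$-colour is $\kappa_i(a_i)$. \qed
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}}\label{app:main}

\begin{proof}
A \emph{configuration} records, between two steps, the current vertex and the state of each agent (a tuple or blank).
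Let $\HH$ be the finite graph of configurations, with an edge for each possible step, that is, for each choice of the drawn tuples and the scheduled agent.
Take $\theta^+$ from Lem.~\ref{lem:common}, and choose a tuple $\theta^-$ with
\[
\theta^-_j(w)\neq\theta^+_j(w)\qquad\text{for every $j\in[N]$ and every branching vertex $w$.}
\]

\begin{claim}
From every configuration with a blank agent, $\HH$ has a path to a configuration in which all agents hold $\theta^+$.
\end{claim}

\begin{claimproof}
It suffices to make every agent blank or a holder of $\theta^+$, since the blank agents can then draw $\theta^+$. In particular, we may assume $N\geq2$.

We proceed in \emph{rounds}, each ending with the next move out of a branching vertex.
The earlier moves of a round are forced, and we let any agent that loses its tuple during them draw the same tuple again.
A round is thus specified by the tuples that the blank agents draw at its start and by the agent that makes its last move.
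Unless stated otherwise, blank agents draw $\theta^+$ at the start of a round.

Among the reachable configurations with a blank agent, choose one, $c$, with the most holders of $\theta^+$.
Let Agent~$i$ be blank in $c$, and let $w$ be the branching vertex of the round starting at $c$.
Every tuple $\theta$ held in $c$ satisfies
\begin{equation}\label{eq:agree}
\theta_i(w)=\theta^+_i(w).
\end{equation}
Otherwise, let Agent~$i$ draw $\theta^+$ and move at $w$.
The holders of $\theta^+$, who now include Agent~$i$, keep it, while the holder of $\theta$ becomes blank. This contradicts the choice of $c$.

Now let Agent~$i$ draw $\theta^-$ in $c$ and move at $w$.
By~\eqref{eq:agree}, all other agents predicted $\theta^+_i(w)$, so they all become blank.
If Agent~$i$ becomes blank too, we are done.
If not, play one more round, in which the others draw $\theta^+$ and one of them makes the last move.
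They keep $\theta^+$, while Agent~$i$, whose tuple $\theta^-$ mispredicts this move, becomes blank.
\end{claimproof}

The composition traces a random path in $\HH$.
Given any history, each outgoing edge has probability at least $\epsilon\delta^N$, where $\delta$ is the least of the agents' constants.
By Lem.~\ref{lem:bscc}, the set $R$ of configurations visited infinitely often is almost surely a BSCC of $\HH$. Assume that it is.

No configuration in $R$ has a blank agent.
Otherwise, by the claim, $R$ would also contain a configuration in which everyone holds $\theta^+$.
From there nobody can become blank again, contradicting the strong connectivity of $R$.

So no step from $R$ draws or discards a tuple, and each Agent~$i$ holds a single tuple $\theta$ throughout $R$.
Since $\theta$ passes every test, it is good for $\kappa_i$, and scheduling any Agent~$j$ in a configuration of $R$ with vertex $v$ leads to the vertex $\theta_j(v)$.
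The vertices occurring in $R$ therefore form a BSCC of $\G_\theta$, which is accepting for $\kappa_i$.
These are exactly the vertices that the generated path visits infinitely often, so the path satisfies $\kappa_i$ for every $i$. \qed
\end{proof}

\section{Appendix for Section~\ref{sec:veto}}

\subsection{Proof of Thm.~\ref{thm:veto}}\label{app:veto}

\begin{proof}
The listed properties of the policies hold by construction, since there are finitely many plans and each is ultimately periodic.
The index and the plan are determined by the generated path $\rho$, so all agents agree on them.
Some $S_\ell$ is accepting for all objectives, and nobody leaves the plan while the index is $\ell$.
Hence the index never passes $\ell$, the plan is left at most $\ell$ times, and $\Inf(\rho)=S_k$ for the final index $k$.
If $\rho$ violates $\kappa_i$, then $S_k$ is not accepting for $\kappa_i$, so after some time $t$ Agent~$i$ is never scheduled at a branching vertex.
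But $\rho$ visits branching vertices infinitely often, and for fixed $t$ the probability that Agent~$i$ is passed over at the first $n$ such visits after $t$ is at most $(1-\epsilon)^n$.
Letting $n\to\infty$ and taking the union over $t$ and $i$ shows that a violation has probability~$0$. \qed
\end{proof}

\end{document}
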